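\documentclass{article}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[defn]{Remark}

\newcommand{\spec}{\mathrm{Spec}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\comp}[1]{\widehat{#1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}

\title{Optimal precision for the reduction type of curves in $p$-adic families}
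\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Schrettner proved that the reduction type of a curve over a discretely valued field is unchanged by sufficiently small perturbations of its equations. We determine how small they must be. If the Jacobian ideal of a model contains $\pi^h$, then the reduction type depends only on the model modulo $\pi^N$ as soon as $N>h+\min(h,v(p))/(p-1)$. We also find the power of $\pi$ modulo which the minimal regular model is then determined. The results hold for all proper flat models over all discrete valuation rings, and the bounds are optimal over every local field, for every $h\ge1$.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this paper is to find how many digits of the equations of a curve are needed to know its regular models. Let $R$ be a discrete valuation ring with fraction field $K$, uniformiser $\pi$, valuation $v$ and residue field $k$ of characteristic $p\ge0$. If $p>0$, put $e=v(p)$, so that $e=\infty$ in equal characteristic. For an integer $h\ge0$ we set
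\[
\theta(h)=\frac{\min(h,e)}{p-1}\quad\text{if }p>0,\qquad\qquad\theta(h)=0\quad\text{if }p=0.
\]
Two $R$-schemes are \emph{congruent modulo $\pi^N$} if they become isomorphic over $R/\pi^N$. For hyperelliptic curves our result reads as follows.

\begin{thm}\label{intro_hyperelliptic}
Suppose $p\ne2$. Let $f\in R[x]$ be separable of degree at least $3$ with unit leading coefficient, and suppose that $\pi^h$ lies in the ideal $(f,f')$. Let $N>h+\theta(h)$, and let $\widetilde f\equiv f\bmod\pi^N$ be separable of the same degree. Then the minimal regular models of
\[
y^2=f(x)\qquad\text{and}\qquad y^2=\widetilde f(x)
\]
are congruent modulo $\pi^{N-h}$. In particular their special fibres are isomorphic.
\end{thm}

Over $\mathbb{Z}_p$ the condition is simply $N>h$. For a general model $\cC$ the role of $h$ is played by its \emph{exponent} (Definition \ref{defn_exponent}). If $\cC$ is locally given by $r$ equations, and $\pi^h$ lies in the ideal generated by these equations and the $r\times r$ minors of their Jacobian matrix, then the exponent is at most $h$. Our main theorem is the following.

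\begin{thm}[$=$ Theorem \ref{main_result}]\label{intro_main}
Let $R$ be any discrete valuation ring, and let $\cC,\cC'$ be models of smooth projective curves $C,C'$ over $K$. Suppose that $\cC$ has exponent at most $h$, and that $\cC$ and $\cC'$ are congruent modulo $\pi^N$, where
\[
N>h+\theta(h).
\]
\begin{enumerate}
\item The curves $C$ and $C'$ have the same reduction type.
\item Put $m=N-h$ if $\cC$ is normal, and $m=N-h-\lceil\theta(h)\rceil$ otherwise. If $m\ge1$, then $C$ and $C'$ have regular models which are congruent modulo $\pi^m$. In positive genus one can take the minimal regular models, or the minimal normal crossings models.
\end{enumerate}
\end{thm}

Having the same reduction type means here that the curves have regular normal crossings models whose reduced special fibres are isomorphic over $k$, with the same multiplicities. None of the three bounds in the theorem can be improved.

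\begin{thm}[$=$ Theorems \ref{sharp_threshold} and \ref{sharp_loss}]\label{intro_sharp}
Let $K$ be a local field and let $h\ge1$.
\begin{enumerate}
\item There are two smooth plane curves, with normal models of exponent at most $h$ which are congruent modulo $\pi^{\lfloor h+\theta(h)\rfloor}$, exactly one of which has a $K$-point. In particular their reduction types differ.
\item Let $m,N\ge1$ with $N<m+h+\theta(h)$. There are two integral models of exponent at most $h$, congruent modulo $\pi^N$, whose generic fibres have no regular models that are congruent modulo $\pi^m$. If $N<m+h$, then the two models can be taken to be normal.
\end{enumerate}
\end{thm}

The closest earlier result is the main theorem of Schrettner \cite[Theorem 5.3]{Sch25}. It assumes that $R$ is excellent and that $\cC,\cC'$ are regularly embedded in a common regular scheme, with local equations that agree modulo $\pi^N$. It concludes that $C$ and $C'$ have regular models with the same special fibre once $N\ge d$. The value obtained there is $d=2f+n+4$ \cite[Remarks 3.4 and 5.4]{Sch25}, where $\pi^f$ lies in the ideal of Jacobian minors and $n$ is the number of blowups in a resolution of $\cC$. Theorem \ref{intro_main} applies with $h=f$. It removes excellence, the ambient scheme, the complete intersection hypothesis and the dependence on $n$, and it controls the minimal models to higher order.

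By Theorem \ref{intro_sharp}, over a local field the \emph{least} $d$ that works for all models of exponent at most $h$ is $\lceil h+\theta(h)\rceil+1$, and for normal models it is $\lfloor h+\theta(h)\rfloor+1$. For $h\ge1$ this gives the following values (see Remark \ref{remark_char0} for the first row).
\begin{center}
\begin{tabular}{l|c|c}
$R$ & normal models & all models\\ \hline
residue characteristic $0$ & $h+1$ & $h+1$\\
$\mathbb{Z}_p$, $p$ odd & $h+1$ & $h+2$\\
$\mathbb{Z}_2$ & $h+2$ & $h+2$\\
$\mathbb{F}_p[[t]]$ & $\lfloor ph/(p-1)\rfloor+1$ & $\lceil ph/(p-1)\rceil+1$
\end{tabular}
\end{center}

\begin{remark}
As in \cite{Sch25}, curves need not be geometrically connected. Those in Theorem \ref{intro_sharp}(1) are, but those in Theorem \ref{intro_sharp}(2) are defined over a ramified extension of $K$ and then regarded as curves over $K$. We do not know whether the value of $m$ in Theorem \ref{intro_main} can be increased for geometrically connected curves.
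\end{remark}

The inequality $N>h+\theta(h)$ is unaffected by ramified base change, so a single congruence serves for all extensions of $K$ at once.

\begin{cor}[$=$ Corollary \ref{all_extensions}]
Under the hypotheses of Theorem \ref{intro_main}, the curves $C_L$ and $C'_L$ have the same reduction type for every extension $L/K$ of discretely valued fields. If $L$ is Henselian, then $C$ has an $L$-point if and only if $C'$ does. If $L$ is a local field and the curves are geometrically connected, then $C_L$ and $C'_L$ have the same N\'eron component group, Tamagawa number and index.
\end{cor}

Several special classes of curves have been studied before. For elliptic curves, local constancy follows from Tate's algorithm. Liu and Lu \cite[\S6]{LL13} show, with an explicit loss of precision, that an infinitesimal fibre of the minimal Weierstrass model determines one of the minimal regular model. They also let the base ring vary, which we do not. For hyperelliptic curves see the work of Dokchitser, Dokchitser, Maistret and Morgan \cite{DDMM}, Faraggi and Nowell \cite{FN20}, and Liu \cite{Liu25}. When $k$ is algebraically closed, Schrettner \cite{Sch26} shows that the combinatorial type of any regular model determines those of the minimal models.

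Like \cite{Sch25}, which follows Cutkosky and Srinivasan \cite{CS93}, we first turn a congruence into local formal isomorphisms. The usual form of Hensel's lemma, due to Tougeron and Elkik (see \cite{Elk73} and \cite[\S5.4]{GR03}), does this for $N>2h$. We reach $h+\theta(h)$ with a Newton iteration of higher order. The term $e/(p-1)$ occurs in a lifting lemma of Fontaine \cite[Proposition 1.7]{Fon85}, which concerns finite flat complete intersections $A$ whose module of differentials is flat over $A/\pi^hA$. Our lemma applies to all algebras of finite type.

The second step is to resolve singularities without losing a digit at each blowup. We show that only normalisation costs any precision, and that it costs at most $\theta(h)$. The argument is modelled on Seidenberg's proof that derivations extend to the normalisation in characteristic zero \cite{Sei66}, and it uses the interpolation of iterates of Bell and Poonen \cite{Poo14}.

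\subsection{Layout}
Section \ref{section_congruences} defines the exponent and the notion of $r$-equivalence of models. In Section \ref{section_formal} we prove the lifting lemma and deduce that congruent models are equivalent. Section \ref{section_modifications} follows an equivalence through normalisation, blowups and contractions, and Section \ref{section_results} assembles the main theorem. Section \ref{section_optimality} proves optimality, using a lemma on stable curves given in the appendix.

\subsection{Notation and conventions}
We normalise $v(\pi)=1$, and write $\theta$ for $\theta(h)$ when $h$ is understood. A local field is complete with finite residue field. A \emph{curve} is a smooth projective $K$-scheme of pure dimension one. It has \emph{positive genus} if all its geometric components do. A \emph{model} of a curve $C$ is a proper flat $R$-scheme $\cC$ with generic fibre $C$. Its special fibre is $\cC_s$, and $\cC_N=\cC\otimes_RR/\pi^N$.

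A regular model has \emph{normal crossings} if the components of its reduced special fibre are regular, their pairwise intersections are reduced, and no three of them meet. A hat denotes $\pi$-adic completion. Homomorphisms and derivations are $R$-linear.

\section{Congruences of models}\label{section_congruences}

We begin with the invariant that measures how far a model is from being smooth. It comes from a standard variant of the Jacobian ideal (compare \cite[\S5.4]{GR03}).

\begin{defn}\label{defn_exponent}
Let $A=P/I$, where $P$ is a polynomial ring over $R$ in finitely many variables. Let $H_A$ be the ideal of those $a\in A$ for which there is a derivation $\delta:P\to I/I^2$ with
\[
\delta(f)=af\qquad\text{for all }f\in I.
\]
The \emph{exponent} of a model $\cC$ is the least $h\ge0$ such that $\pi^h\in H_A$ for every affine open $\spec A\subseteq\cC$.
\end{defn}

Recall that $T^1(A/R,M)$ is the cokernel of $\mathrm{Der}_R(P,M)\to\mathrm{Hom}_A(I/I^2,M)$, and does not depend on the presentation. The ideal $H_A$ is the annihilator of the class of the identity in $T^1(A/R,I/I^2)$, so by functoriality it is the common annihilator of all the $T^1(A/R,M)$. Hence $H_A$ is independent of the presentation and commutes with localisation. It defines a coherent ideal $\mathcal{H}$ on any $R$-scheme of finite type. This is the unit ideal exactly where $I/I^2\to\Omega_{P/R}\otimes A$ is split injective, that is, on the smooth locus. So every model has finite exponent.

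\begin{prop}\label{exponent_properties}
Let $A=P/I$ be as above.
\begin{enumerate}
\item Suppose $I=(f_1,\ldots,f_r)$, and that there are derivations $\xi_i:P\to A$ with $\xi_i(f_i)=a$ and $\xi_i(f_j)=0$ for $j\ne i$. Then $a\in H_A$, and the same holds after localising at a point. In particular $H_A$ contains the $r\times r$ minors of the Jacobian matrix.
\item For an extension $R\subseteq R_1$ of discrete valuation rings, $H_A$ maps into the corresponding ideal of the $R_1$-algebra $A\otimes_RR_1$.
\item If $\pi^h\in\mathcal{H}$ at every point of the special fibre of a proper $R$-scheme, then this holds at every point. In particular the generic fibre is smooth.
\end{enumerate}
\end{prop}
\begin{proof}
For (1) take $\delta(g)=\sum_i\xi_i(g)f_i$. When $a$ is a minor, Cramer's rule provides the $\xi_i$. For (2), extend $\delta$ linearly. For (3), the support of $(\mathcal{H}+\pi^h\cO)/\mathcal{H}$ is closed and misses the special fibre, so it is empty by properness.
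\end{proof}

\begin{example}\label{example_cyclic}
Let $A=R[x,y]/(y^\ell-F(x))$ with $\ell\in R^\times$. Then $H_A$ contains $y^{\ell-1}$ and $F'$, and therefore the ideal $(F,F')$.
\end{example}

On normal models we will also need congruences modulo fractional powers of $\pi$. Let $\cC$ be normal. Each component $\Gamma$ of $\cC_s$ gives a discrete valuation $w_\Gamma$, which we normalise by $w_\Gamma(\pi)=1$. For real $r>0$, let $\fd_r$ be the ideal sheaf of functions $b$ with $w_\Gamma(b)\ge r$ for all $\Gamma$, and let $\cC_r$ be the subscheme it defines. For an integer $r$ we have $\fd_r=\pi^r\cO_\cC$ by normality, so the notation is consistent.

\begin{defn}
Let $\cC,\cC'$ be models. Let $r$ be a positive integer, or any positive real number if both models are normal. We call $\cC$ and $\cC'$ \emph{$r$-equivalent} if there is an $R$-isomorphism $\cC_r\cong\cC'_r$ which, Zariski locally on the special fibre, lifts to an isomorphism of the $\pi$-adic completions.
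\end{defn}

This is an intrinsic counterpart of the formal closeness of \cite[\S2]{Sch25}.

\begin{defn}\label{defn_type}
Two curves have \emph{the same reduction type} if they have regular normal crossings models whose reduced special fibres are $k$-isomorphic, by an isomorphism that preserves the multiplicities of the components.
\end{defn}

\begin{remark}\label{equivalence_properties}
Models that are $r$-equivalent are congruent modulo $\pi^m$ for all positive integers $m\le r$. Their reduced special fibres are isomorphic. Their completed local rings at corresponding points are isomorphic over $R$, so corresponding components have the same multiplicity. In particular, curves with $r$-equivalent regular normal crossings models have the same reduction type, however small $r>0$ is.
\end{remark}

\section{Formal isomorphisms of models}\label{section_formal}

In this section we show that congruent models are equivalent.

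\begin{thm}\label{congruent_to_equivalent}
Let $\cC$ have exponent at most $h$, and let $\cC'$ be a model congruent to $\cC$ modulo $\pi^N$, where $N>h+\theta(h)$. Then $\cC$ and $\cC'$ are $(N-h)$-equivalent.
\end{thm}

This rests on the following form of Hensel's lemma, which is valid in any dimension.

\begin{prop}\label{lifting}
Let $A$ be an $R$-algebra of finite type with $\pi^h\in H_A$. Let $S$ be a Noetherian, flat, $\pi$-adically complete $R$-algebra. Let $n>\theta(h)$ be an integer and $\fb\subseteq\pi^nS$ an ideal. Then for every homomorphism $\overline\alpha:A\to S/\pi^h\fb$ there is a homomorphism $\beta:A\to S$ with $\beta\equiv\overline\alpha\bmod\fb$.
\end{prop}
\begin{proof}
It is enough to find a homomorphism $A\to S/\pi^{h+1}\fb$ which agrees with $\overline\alpha$ modulo $\fb$. Indeed we can then repeat the step with $\pi\fb,\pi^2\fb,\ldots$ in place of $\fb$ and pass to the limit, since $S=\varprojlim S/\pi^j\fb$.

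We first choose an integer $M\ge1$, with $M!\ne0$ in $R$, such that for $1\le i,j\le M$
\begin{equation}\label{factorials}
(i-1)n\ge v(i!),\qquad\qquad(i+j-1)n-v(i!\,j!)>h\quad\text{whenever }i+j>M.
\end{equation}
If $p>0$ and $h\le e$, take $M=p-1$. The factorials are then units, and $(p-1)n>h$. Otherwise $K$ has characteristic zero and $v(i!)\le(i-1)\theta$ for all $i\ge1$, so any $M$ with $M(n-\theta)>h$ will do.

Write $A=P/I$ and lift $\overline\alpha$ to $\alpha:P\to S$, so that $\alpha(I)\subseteq\pi^h\fb$. Let
\[
Q=P[\pi^{-h}I]\subseteq P[1/\pi],\qquad\fa=(\pi^{-h}I)Q.
\]
As $S$ is flat, $\alpha$ extends to a homomorphism $Q\to S$ with $\alpha(\fa)\subseteq\fb$.

Take the derivation $\delta$ of Definition \ref{defn_exponent} for $a=\pi^h$, and lift its values on the variables. This gives a derivation $D:P\to I$ with $D(f)\equiv\pi^hf\bmod I^2$ for $f\in I$. The derivation $E=\pi^{-h}D$ of $P[1/\pi]$ satisfies
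\[
E(P)\subseteq\fa,\qquad E(\pi^{-h}f)-\pi^{-h}f\in\fa^2\quad\text{for }f\in I.
\]
By the Leibniz rule $E(Q)\subseteq\fa$, and more generally $(E-j)\fa^j\subseteq\fa^{j+1}$ for all $j\ge0$. Put $E_0=\id$ and $E_i=E(E-1)\cdots(E-i+1)$. Then $E_i(Q)\subseteq\fa^i$, and induction on $l$ gives
\begin{equation}\label{leibniz}
E_l(xy)=\sum_{i+j=l}\binom liE_i(x)E_j(y).
\end{equation}
Now define an $R$-linear map $Q\to S[1/\pi]$ by
\[
\alpha_1=\sum_{i=0}^M\frac{(-1)^i}{i!}\,\alpha\circ E_i=\frac{(-1)^M}{M!}\,\alpha\circ(E-1)(E-2)\cdots(E-M).
\]
The two expressions agree by the identity $\sum_{i=0}^M(-1)^i\binom Xi=(-1)^M\binom{X-1}M$.

For $i\ge1$ we have $\fb^i\subseteq\pi^{(i-1)n}\fb$. So by the first inequality in \eqref{factorials}, $\alpha_1$ takes values in $S$ and $\alpha_1\equiv\alpha\bmod\fb$. Clearly $\alpha_1(1)=1$. By \eqref{leibniz} and the second inequality in \eqref{factorials},
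\[
\alpha_1(x)\alpha_1(y)-\alpha_1(xy)=\sum_{\substack{1\le i,j\le M\\i+j>M}}\frac{(-1)^{i+j}}{i!\,j!}\,\alpha(E_ix)\,\alpha(E_jy)\in\pi^{h+1}\fb.
\]
Finally, the second expression for $\alpha_1$ shows that $\alpha_1(\fa)\subseteq\fb^{M+1}/M!\subseteq\pi^{h+1}\fb$, by \eqref{factorials} with $(i,j)=(M,1)$. Since $I\subseteq\fa$, the restriction of $\alpha_1$ to $P$ induces the required homomorphism $A\to S/\pi^{h+1}\fb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{congruent_to_equivalent}]
Fix an isomorphism $\cC_N\cong\cC'_N$, and let $\spec A\subseteq\cC$ be an affine open. The corresponding open part of the completion of $\cC'$ is the formal spectrum of a Noetherian, flat, complete $R$-algebra $S$, and we are given an isomorphism $A/\pi^N\cong S/\pi^N$. Proposition \ref{lifting} with $\fb=\pi^{N-h}S$ gives a homomorphism $\beta:\comp A\to S$ that agrees with it modulo $\pi^{N-h}$.

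As $N-h\ge1$, the map $\beta$ is bijective modulo $\pi$, hence surjective by completeness. Since $S$ is flat, we have $\ker\beta=\pi\ker\beta$, so $\ker\beta=0$ by Nakayama's lemma. Thus the given isomorphism $\cC_{N-h}\cong\cC'_{N-h}$ lifts locally to the completions.
\end{proof}

\section{Normalisations, blowups and contractions}\label{section_modifications}

The minimal regular model is reached from an arbitrary model by normalising, blowing up and contracting. We treat these operations in turn. In the first two subsections $R$ is assumed to be complete, so that all models are excellent.

\subsection{Normalisation}

\begin{thm}\label{normalisation}
Let $\cC$ have exponent at most $h$, and let $\cC'$ be $n$-equivalent to $\cC$ for an integer $n>\theta(h)$. Then the normalisations of $\cC$ and $\cC'$ are $(n-\theta(h))$-equivalent.
\end{thm}

Let $\spec A$ be an affine open in a model, and let $B$ be the normalisation of $A$. Then $B$ is finite over $A$ and $B[1/\pi]=A[1/\pi]$. The ring $\comp B=B\otimes_A\comp A$ is normal by excellence, so it is the integral closure of $\comp A$ in $\comp A[1/\pi]$. Hence local isomorphisms between the completions of two models extend uniquely to the completions of their normalisations. The extensions respect the ideals $\fd_r$, because the valuations $w_\Gamma$ correspond to the minimal primes of $\pi\comp B$. What we need is a bound on the difference between two such extensions.

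\begin{lemma}\label{automorphism_lemma}
Suppose $\pi^h\in H_A$, and let $\sigma$ be an automorphism of $\comp A$ with $\sigma\equiv\id\bmod\pi^n$, where $n>\theta(h)$. Then $w_\Gamma(\sigma b-b)\ge n-\theta(h)$ for all $b\in\comp B$ and all components $\Gamma$ of the special fibre of $\spec B$.
\end{lemma}
\begin{proof}
Fix $\Gamma$ and a rational number $\nu$ with $\theta<\nu\le n$, and let $d$ be a denominator of $\nu$. Let $V$ be a discrete valuation ring which is finite over the completed valuation ring of $w_\Gamma$ and contains an element $\varpi$ with $\varpi^d=\pi$. Write $\iota:\comp B\to V$ for the natural map, and put
\[
\lambda=\varpi^{d\nu},\qquad s_1=\pi^n/\lambda\in V,\qquad S=\comp{V[s]}.
\]
We claim that there is a homomorphism $\beta:A\to S$ which specialises to $\iota$ at $s=0$ and to $\iota\sigma$ at $s=s_1$.

The operator $\Delta=\pi^{-n}(\sigma-\id)$ preserves $\comp A$. For $a\in A$, and $i\ge0$ with $i!\ne0$ in $R$, put
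\[
\gamma_i(a)=\frac{\lambda^i}{i!}\,s(s-s_1)\cdots(s-(i-1)s_1)\,\iota(\Delta^ia).
\]
For an integer $j\ge0$, the value of $\gamma_i(a)$ at $s=js_1$ is $\binom ji\iota((\sigma-\id)^ia)$.

Suppose first that $p=0$ or $e<h$. Then $v(i!)\le i\theta$, so $\beta=\sum_{i\ge0}\gamma_i$ converges to a linear map $A\to S$. By the binomial theorem its value at $s=js_1$ is $\iota\sigma^j$. Thus $\beta(aa')-\beta(a)\beta(a')$ has infinitely many zeros in $V$, and it vanishes by Strassman's theorem. This proves the claim in this case.

Now suppose that $p>0$ and $h\le e$. Put $t=\lambda s$ and $\gamma=\sum_{i<p}\gamma_i$. Then $\gamma$ takes values in $V[t]$, and it specialises to $\iota\sigma^j$ at each of the $p$ distinct points $t=j\pi^n$, $0\le j<p$. Hence $\gamma$ is a homomorphism modulo
\[
\Pi=\prod_{j=0}^{p-1}(t-j\pi^n)\in\lambda^pS.
\]
The element $\lambda^p/\pi^h$ has valuation $p\nu-h>p\theta-h=\theta$. Passing from $R$ to $R[\varpi]$ multiplies $h$, $e$ and $\theta$ by $d$. So by Proposition \ref{exponent_properties}(2) we can apply Proposition \ref{lifting} over $R[\varpi]$, with $\fb=\pi^{-h}\Pi S$. We obtain a homomorphism $\beta\equiv\gamma\bmod\fb$. All elements of $\fb$ vanish at $s=0$ and at $s=s_1$, so the claim follows.

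Extend $\beta$ to $\comp A$ by continuity, and then to a map $\comp A[1/\pi]\to S[1/\pi]$. It still specialises to $\iota$ and $\iota\sigma$. The ring $S$ is integrally closed in $S[1/\pi]$, being the set of elements of non-negative Gauss valuation. Hence $\beta(b)\in S$ for $b\in\comp B$, and
\[
\iota(\sigma b-b)=\beta(b)(s_1)-\beta(b)(0)\in s_1V.
\]
So $w_\Gamma(\sigma b-b)\ge n-\nu$, and we let $\nu$ tend to $\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normalisation}]
Choose an open cover $\{U_i\}$ of $\cC_s$ and isomorphisms of completions $\phi_i$ over $U_i$, all lifting the same isomorphism $\cC_n\cong\cC'_n$. They extend to the normalisations. Over any affine piece of $U_i\cap U_j$, the automorphism $\phi_j^{-1}\phi_i$ is the identity modulo $\pi^n$. By Lemma \ref{automorphism_lemma} its extension is the identity modulo $\fd_{n-\theta}$. So the extensions of the $\phi_i$ glue modulo $\fd_{n-\theta}$.
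\end{proof}

\subsection{Blowups}

Resolving a normal model costs no precision, because the centres can be kept away from the overlaps of the cover.

\begin{thm}\label{blowups}
Let $\cC$ and $\cC'$ be $r$-equivalent normal models. Then they have blowups $\cY$ and $\cY'$, in Artinian subschemes supported on the special fibres, which are $r$-equivalent regular normal crossings models.
\end{thm}
\begin{proof}
A reduced excellent surface is resolved by finitely many blowups with centres in the successive non-regular loci \cite[Theorem 0.1]{CJS}. Finitely many further blowups at closed points give normal crossings \cite[Theorem 9.2.26]{Liu02}. Let $\cY\to\cC$ be the result. Since $\cC$ is normal, all the centres lie over a finite set $\Sigma\subseteq\cC_s$ of closed points. So $\cY$ is the blowup of $\cC$ in a single closed subscheme $D$ supported on $\Sigma$ \cite[Tag 080B]{Stacks}.

Take a cover $\{U_i\}$ of $\cC_s$ and isomorphisms of completions $\phi_i$ over $U_i$ which realise the equivalence. By deleting points from the $U_i$, we arrange that each point of $\Sigma$ lies in exactly one $U_i$. Let $D'\subseteq\cC'$ be the disjoint union of the Artinian subschemes $\phi_i(D|_{U_i})$, and let $\cY'$ be the blowup of $\cC'$ in $D'$. Each $\phi_i$ then matches $D$ with $D'$ over $U_i$.

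Blowing up commutes with the flat base change $A\to\comp A$. So $\phi_i$ lifts to an isomorphism $\psi_i$ between the completions of $\cY$ and $\cY'$ over $U_i$. Hence $\cY'$ is regular along its special fibre, and therefore everywhere. For $i\ne j$, both blowups are isomorphisms over $U_i\cap U_j$, so there $\psi_i$ and $\psi_j$ agree modulo $\fd_r$. Thus $\cY$ and $\cY'$ are $r$-equivalent. Their reduced special fibres are isomorphic, so $\cY'$ also has normal crossings.
\end{proof}

\subsection{Contractions}

Here $R$ is again an arbitrary discrete valuation ring, and $m\ge1$ is an integer.

\begin{lemma}\label{contraction}
Let $f:\cY\to\cZ$ and $f':\cY'\to\cZ'$ be birational morphisms of normal models with $R^1f_*\cO_\cY=0$ and $R^1f'_*\cO_{\cY'}=0$. Any isomorphism $\cY_m\cong\cY'_m$ which matches the components contracted by $f$ with those contracted by $f'$ induces an isomorphism $\cZ_m\cong\cZ'_m$.
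\end{lemma}
\begin{proof}
By normality $f_*\cO_\cY=\cO_\cZ$, and $f$ is a closed surjection with connected fibres. So the topological space of $\cZ_m$ is the quotient of that of $\cY_m$ which collapses each connected component of the contracted locus to a point. Pushing forward the sequence
\[
0\to\cO_\cY\xrightarrow{\pi^m}\cO_\cY\to\cO_{\cY_m}\to0
\]
gives $\cO_{\cZ_m}=f_*\cO_{\cY_m}$. The ringed space $\cZ'_m$ has the same description.
\end{proof}

\begin{cor}\label{minimal}
If two curves of positive genus have regular models that are congruent modulo $\pi^m$, then their minimal regular models are congruent modulo $\pi^m$. If the given models have normal crossings, then the same holds for the minimal normal crossings models.
\end{cor}
\begin{proof}
Let $\cY_s=\sum d_i\Gamma_i$ be the special fibre of a regular model. As a $k$-scheme it determines the $d_i$ and the numbers $\Gamma_i\cdot\Gamma_j$ for $i\ne j$. It also determines $\Gamma_i^2$, since $\Gamma_i\cdot\cY_s=0$. By Castelnuovo's criterion \cite[Theorem 9.3.8]{Liu02}, $\Gamma_i$ is exceptional if and only if $\Gamma_i\cong\mathbb{P}^1_{k'}$ and $\Gamma_i^2=-[k':k]$ for some finite extension $k'/k$. So a congruence matches exceptional curves with exceptional curves.

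Contracting such a curve inverts the blowup of a regular closed point, so Lemma \ref{contraction} applies and the contracted models are again congruent. Repeating this, we reach both minimal regular models at the same step. The minimal normal crossings model is reached by making only those contractions that preserve normal crossings. This property depends only on the special fibre, so the same argument applies.
\end{proof}

\section{Reduction types of congruent curves}\label{section_results}

\subsection{The precision bound}

\begin{thm}\label{main_result}
Let $R$ be any discrete valuation ring, and let $\cC,\cC'$ be models of curves $C,C'$ over $K$. Suppose that $\cC$ has exponent at most $h$, and that $\cC$ and $\cC'$ are congruent modulo $\pi^N$, where $N>h+\theta(h)$.
\begin{enumerate}
\item The curves $C$ and $C'$ have the same reduction type.
\item Put $m=N-h$ if $\cC$ is normal, and $m=N-h-\lceil\theta(h)\rceil$ otherwise. If $m\ge1$, then $C$ and $C'$ have regular models which are congruent modulo $\pi^m$. In positive genus one can take the minimal regular models, or the minimal normal crossings models.
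\end{enumerate}
\end{thm}
\begin{proof}
Put $r=N-h$ if $\cC$ is normal and $r=N-h-\theta$ otherwise, so that $r>0$ and $m=\lfloor r\rfloor$. By Remark \ref{equivalence_properties} and Corollary \ref{minimal}, it suffices to find $r$-equivalent regular normal crossings models of $C$ and $C'$.

By Theorem \ref{congruent_to_equivalent}, $\cC$ and $\cC'$ are $(N-h)$-equivalent. By Serre's criterion, a model is normal if and only if it is regular at the generic points of its special fibre and has depth two at the closed points. These are conditions on completed local rings. So if $\cC$ is normal, then so are $\cC'$ and the base changes of both models to $\comp R$.

Suppose that $R$ is complete. If $\cC$ is normal, we conclude by Theorem \ref{blowups}. Otherwise we first pass to the normalisations, which are $r$-equivalent by Theorem \ref{normalisation}, and then apply Theorem \ref{blowups}.

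For general $R$ we carry out this construction over $\comp R$, as Proposition \ref{exponent_properties}(2) allows. Each normalisation is given by a coherent subsheaf of $\pi^{-c}\cO/\cO$ for some $c$, and each centre of a blowup by an ideal containing a power of $\pi$. Such data are the same over $R$ and over $\comp R$. So the resulting models descend to models over $R$ with the same $\pi$-adic completions. These are regular, have normal crossings, and are $r$-equivalent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro_hyperelliptic}]
Let $g$ be the genus, and let $\cC$ be the model with the two charts $y^2=f(x)$ and $w^2=u^{2g+2}f(1/u)$. It is smooth along $u=0$, so its exponent is at most $h$ by Example \ref{example_cyclic}. Its special fibre is reduced, so it is normal. The corresponding model for $\widetilde f$ is congruent to $\cC$ modulo $\pi^N$, and Theorem \ref{main_result} applies.
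\end{proof}

\subsection{Extensions of the base field}

\begin{cor}\label{all_extensions}
Under the hypotheses of Theorem \ref{main_result}, the curves $C_L$ and $C'_L$ have the same reduction type for every extension $L/K$ of discretely valued fields. If $L$ is Henselian, then $C$ has an $L$-point if and only if $C'$ does. If $L$ is a local field and the curves are geometrically connected, then $C_L$ and $C'_L$ have the same N\'eron component group, Tamagawa number and index.
\end{cor}
\begin{proof}
By Proposition \ref{exponent_properties}(2), the hypotheses hold over $L$ with $N$, $h$, $e$ and $\theta$ all multiplied by the ramification index. This gives the first claim.

Over a Henselian field, a curve has a rational point if and only if the special fibre of a regular model has a smooth rational point. Such a point is the same as a smooth rational point of the reduced special fibre on a component of multiplicity one, so its existence depends only on the reduction type. The remaining invariants are computed from the geometric components of the special fibre, with their Galois action, multiplicities and intersection numbers; see \cite[Theorem 1.1]{BL99} and the proof of \cite[Theorem 5.7]{Sch25}.
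\end{proof}

\section{Optimality of the bounds}\label{section_optimality}

In this section, apart from Remark \ref{remark_char0}, $K$ is a local field. We fix $h\ge1$ and put $h_0=\min(h,e)$. Thus $\pi^{h_0}$ divides $p$, and $h_0=(p-1)\theta$.

\subsection{The threshold}

\begin{thm}\label{sharp_threshold}
Let $N=\lfloor h+\theta\rfloor$. There are normal models $\cC,\cC'\subseteq\mathbb{P}^2_R$ of exponent at most $h$, whose equations agree modulo $\pi^N$, such that $C(K)\ne\emptyset$ and $C'(K)=\emptyset$. In particular $C$ and $C'$ have different reduction types, and have no regular models with isomorphic special fibres.
\end{thm}
\begin{proof}
We first choose $c\in R$ with $v(c)=h_0+\lfloor\theta\rfloor$ such that $x^p-\pi^{h_0}x-c$ has no root in $K$. If $\theta\notin\mathbb{Z}$, any $c$ of this valuation works: we have $\lfloor\theta\rfloor<v(c)/p<\theta$, so the Newton polygon is a single segment of non-integral slope. If $\theta\in\mathbb{Z}$, take $c=u\pi^{p\theta}$, where $w^p-w-u$ has no root in $k$, and substitute $x=\pi^\theta w$.

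Put $j=h-h_0$, and for a large power $M$ of $p$ let
\[
g=\begin{cases}x^p-\pi^{h_0}x&\text{if }j=0,\\x^M+\pi^j(x^p-\pi^{h_0}x)&\text{if }j>0,\end{cases}\qquad\qquad\widetilde g=g-\pi^jc.
\]
These polynomials are monic, agree modulo $\pi^N$, and reduce to a power of $x$. Once $v(M)\ge h$, their common derivative lies in $\pi^h(-1+xR[x])$. We have $g(0)=0$, whereas $\widetilde g$ has no root in $K$. To see this for $j>0$, note that a root would lie in $\pi R$. There $v(x^M)\ge M$, while $v(\pi^j(x^p-\pi^{h_0}x-c))$ is bounded by compactness, and so is less than $M$ for large $M$.

Let $G,\widetilde G\in R[X,Z]$ be the homogenisations of $g,\widetilde g$. For each $a\in\mathbb{P}^1(k)$ other than $x=0$, choose a basis $L_a,L'_a$ of $RX+RZ$ such that the reduction of $L_a$ vanishes at $a$, and put
\[
T=\prod_a\left(L_a^{p+1}-\pi(L'_a)^{p+1}\right).
\]
The form $\widetilde GT$ has no zero in $\mathbb{P}^1(K)$, and its reduction vanishes on all of $\mathbb{P}^1(k)$. So its valuation on primitive vectors of $R^2$ is positive and bounded. Choose $\ell\ge\deg(GT)+2$, prime to $p$ and greater than this bound. Let $U$ be a form of degree $\ell-\deg(GT)$ with irreducible reduction, and set
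\[
\cC:\;Y^\ell=GTU,\qquad\qquad\cC':\;Y^\ell=\widetilde GTU.
\]
The curve $C$ has the point $X=Y=0$. The form $U$ takes unit values on primitive vectors, so there $0<v(\widetilde GTU)<\ell$. Hence $C'(K)=\emptyset$.

Both schemes are locally of the form $y^\ell=F(x)$, and at most one of the three factors of $F$ vanishes at any given point of $\mathbb{P}^1_k$. Near that point the ideal $(F,F')$ contains $\pi^h$ if the factor is $G$ or $\widetilde G$, contains $\pi$ if it is $T$, and is the unit ideal otherwise. By Example \ref{example_cyclic} and Proposition \ref{exponent_properties}(3), the generic fibres are smooth and the exponents are at most $h$. The special fibres are reduced, so the models are normal. The last assertion follows from the criterion for rational points in the proof of Corollary \ref{all_extensions}.
\end{proof}

\begin{remark}\label{remark_char0}
In residue characteristic zero the condition $N>h$ is also optimal. The Weierstrass model $y^2+xy=x^3+\pi^h$ has exponent at most $h$ and type $\mathrm{I}_h$. It is congruent modulo $\pi^h$ to $y^2+xy=x^3+\pi^{h+1}$, which has type $\mathrm{I}_{h+1}$.
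\end{remark}

\subsection{The loss of precision}

\begin{thm}\label{sharp_loss}
Let $m,N\ge1$ with $N<m+h+\theta$. There are integral models of exponent at most $h$, congruent modulo $\pi^N$, whose generic fibres have no regular models that are congruent modulo $\pi^m$. If $N<m+h$, then the models can be taken to be normal.
\end{thm}

The models will be defined over the totally ramified extension
\[
R_1=R[\varpi]/(\varpi^n-\pi\varpi-\pi),\qquad p\mid n,
\]
and regarded as $R$-schemes. We extend $v$ so that $v(\varpi)=1/n$. If $\ell\ne p$ is a prime dividing $n$, then $\pi=\varpi^n/(1+\varpi)$ is an $\ell$-th power in $R_1$. Let $\breve R$ be the completion of the maximal unramified extension of $R$, and let $\breve R_1=R_1\otimes_R\breve R$. The point of this choice of $R_1$ is that $n$ can be large without increasing the exponent.

\begin{lemma}\label{exponent_restriction}
Let $A=R_1[x_1,\ldots,x_l]/(f_1,\ldots,f_r)$, where each $f_i$ is congruent modulo $\pi^h$ to a polynomial over $R$. Suppose that at some point there are $R_1$-derivations $\xi_i$ as in Proposition \ref{exponent_properties}(1), with $a=\pi^h$. Then $\pi^h\in H_A$ at that point, where $A$ is regarded as an $R$-algebra.
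\end{lemma}
\begin{proof}
Treat $\varpi$ as a variable, with the additional equation $f_0=\varpi^n-\pi\varpi-\pi$, which is killed by the $\xi_i$. We can lift $f_1,\ldots,f_r$ so that $\partial f_i/\partial\varpi=\pi^hg_i$ for some polynomials $g_i$. The derivation $\partial/\partial\varpi-\sum g_i\xi_i$ then kills $f_1,\ldots,f_r$. It sends $f_0$ to $n\varpi^{n-1}-\pi$, which is a unit multiple of $\pi$. As $h\ge1$, Proposition \ref{exponent_properties}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp_loss}]
In each of the two cases we will find a number $m_0$ with $0<m_0<m$. For all sufficiently divisible $n$ we then construct integral models $\cC^\epsilon$ over $R_1$, for $\epsilon=0$ and for all $\epsilon\in R_1$ with $m_0\le v(\epsilon)<m$, with the following properties.
\begin{enumerate}
\item[(a)] As an $R$-scheme, $\cC^\epsilon$ has exponent at most $h$ and is congruent to $\cC^0$ modulo $\pi^N$.
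\item[(b)] Over $\breve R_1$ its generic fibre has a stable model. In the language of Appendix \ref{appendix}, this is a lift of a curve $S_0$ that depends on neither $n$ nor $\epsilon$. The cross-ratios $\kappa_\epsilon$ of these lifts satisfy $\kappa_0\in\breve R$ and $v(\kappa_\epsilon-\kappa_0)=v(\epsilon)$.
\end{enumerate}
This suffices. Base change to $\breve R$ preserves regularity of models. So by Lemma \ref{cross_ratio}, there are at most $|\Aut(S_0)|$ values of $v(\epsilon)$ in $[m_0,m)$ for which the generic fibres of $\cC^\epsilon$ and $\cC^0$ can have regular models congruent modulo $\pi^m$. For large $n$ this interval contains more elements of $\frac1n\mathbb{Z}$ than that.

\medskip\noindent\emph{Normal models.} We may assume that $N=m+h-1$. Choose a prime $\ell>\max(2h,p,3)$ and put $m_0=m-1+2h/\ell$. Let $p\ell\mid n$, and choose $\mu\in R_1$ with $\mu^\ell=\pi^h$. Let $\cC^\epsilon$ be the projective plane curve over $R_1$ given by
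\[
y^\ell=F(x)=x^\ell-\pi^h+\epsilon\mu^{\ell-2}x^2.
\]
We have $v(\epsilon\mu^{\ell-2})\ge N\ge h$. Modulo $\varpi$ the curve is reduced, and it is smooth except at the origin. There $\ell F-xF'$ is a unit multiple of $\pi^h$. So (a) holds by Lemma \ref{exponent_restriction}, and $\cC^\epsilon$ is normal.

Rescaling $x$ and $y$ by $\mu$ gives the smooth model $y^\ell=z^\ell-1+\epsilon z^2$, which lifts the Fermat curve. Its branch points are congruent to $\zeta-\epsilon\zeta^3/\ell$ modulo $\epsilon^2$, where $\zeta\in\breve R$ runs over the $\ell$-th roots of unity. Fixing four such roots $\zeta_1,\ldots,\zeta_4$, we find
\[
\kappa_\epsilon/\kappa_0\equiv1-\frac\epsilon\ell(\zeta_1-\zeta_2)(\zeta_3-\zeta_4)\mod\epsilon^2.
\]
Since $\kappa_0\in\breve R^\times$, this proves (b).

\medskip\noindent\emph{General models: the construction.} We may assume that $N=m+h+\lceil\theta\rceil-1$, so that $N-h\ge\theta$. Let $q=p^b$ with $b\ge1$, and put
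\[
\rho=\theta(1-1/q),\qquad m_0=N-h-\rho\ge\theta/q.
\]
We take $b$ so large that $m_0<m$.

Let $\cW\subseteq(\mathbb{P}^1_R)^{b+1}$, with coordinates $t_0,\ldots,t_b$, be defined by the homogenisations of the equations
\[
t_i^p=\pi^{h_0}t_{i+1}\qquad(0\le i<b).
\]
Its generic fibre is the line with coordinate $t_0$, on which $t_b=t_0^q/\pi^{q\rho}$. On its special fibre, for each $i<b$ we have $t_i=0$ or $t_{i+1}=\infty$. So this fibre is a chain of lines, and the complete intersection $\cW$ is flat over $R$. Put $s_i=1/t_i$. Then $\cW$ is covered by the charts with coordinates $t_0,\ldots,t_j,s_{j+1},\ldots,s_b$, for $-1\le j\le b$. In such a chart its equations $f_0,\ldots,f_{b-1}$ are
\[
f_i=t_i^p-\pi^{h_0}t_{i+1}\quad(i<j),\qquad f_i=t_i^ps_{i+1}-\pi^{h_0}\quad(i=j),\qquad f_i=s_{i+1}-\pi^{h_0}s_i^p\quad(i>j).
\]

Let $\mathcal{L}$ be the pullback of $\cO(\infty)$ from the last factor. Besides $1$ and $t_b$, the function $t_0$ is a global section of $\mathcal{L}$ on $\cW$. Indeed $t_0s_b$ is regular on each chart with $j<b$, being equal to $\pi^{q\rho}s_0^{q-1}$ when $j=-1$. This section vanishes at the points of $\cW_s$ with $t_b=\infty$.

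Fix a prime $\ell>\max(p,3)$. For a monic $\Psi\in R_1[X]$ of degree $\ell$ with separable reduction, $F=\Psi(t_b-t_0)$ is a section of $\mathcal{L}^{\ell}$. It is invertible at the points of the special fibre with $t_b=\infty$. In the total space of $\mathcal{L}$, the equation
\begin{equation}\label{cover}
f_b=y^\ell-\pi^hF=0
\end{equation}
defines a finite flat cover of $\cW_{R_1}$.

Let $\ell q(p-1)\mid n$. Put $\nu=\varpi^{n\theta/q}$, which is an $\ell$-th power, and $\mu=\nu^{q-1}$, so that $v(\mu)=\rho$. In the coordinate $z=t_0/\mu$ on the generic fibre,
\[
t_b-t_0=\phi(z)=uz^q-\mu z,\qquad\text{where }u=(1+\varpi)^{q\rho}.
\]
Let $\alpha_1=\epsilon$, and let $\alpha_2,\ldots,\alpha_\ell\in\breve R$ be the roots of a fixed monic polynomial over $R$ of degree $\ell-1$ with irreducible reduction. Then $\Psi=\prod_i(X-\phi(\alpha_i))$ lies in $R_1[X]$, and its reduction is separable because $\phi(\alpha_i)\equiv\alpha_i^q\bmod\varpi$. We define $\cC^\epsilon$ to be the cover \eqref{cover} for this $\Psi$.

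\medskip\noindent\emph{General models: property (a).} Since $v(\epsilon)\ge\theta/q$, we have $v(\epsilon^q)\ge v(\mu\epsilon)\ge N-h$. So $\pi^{N-h}$ divides $\phi(\epsilon)$, and $\cC^\epsilon$ is congruent to $\cC^0$ modulo $\pi^N$.

To bound the exponent, fix a point of the special fibre. We first find a derivation $\xi_b$ which kills $f_0,\ldots,f_{b-1}$ and sends $f_b$ to a unit multiple of $\pi^h$. If $F$ is invertible at the point, take $\xi_b=y\,\partial/\partial y$. Otherwise the point lies over the chart $j=b$, and $t_0,\ldots,t_{b-1}$ vanish there. We then take
\[
\xi_b(y)=0,\qquad\xi_b(t_0)=1,\qquad\xi_b(t_{i+1})=p\pi^{-h_0}t_i^{p-1}\xi_b(t_i).
\]
This kills $f_0,\ldots,f_{b-1}$. The function $\xi_b(t_b-t_0)$ has value $-1$ at the point, so $\xi_b(F)$ is a unit by the separability of the reduction of $\Psi$.

For $i<b$, let $\xi_i$ be $-\partial/\partial t_{i+1}$, $s_{i+1}\partial/\partial s_{i+1}$ or $\pi^{h_0}\partial/\partial s_{i+1}$, according as $i<j$, $i=j$ or $i>j$. On $\cW$ we have $\xi_i(f_i)=\pi^{h_0}$. Among the other equations of $\cW$, the derivation $\xi_i$ sends $f_{i+1}$ to a multiple of $p$ and kills the rest. So the matrix $(\xi_i(f_l))_{i,l<b}$ is $\pi^{h_0}$ times a unipotent triangular matrix. Also $\pi^h$ divides $\xi_i(f_b)$, so after subtracting multiples of $\xi_b$ we may assume that $\xi_i(f_b)=0$. Suitable linear combinations of $\xi_0,\ldots,\xi_b$ now satisfy the hypothesis of Lemma \ref{exponent_restriction}. This proves (a).

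\medskip\noindent\emph{General models: property (b).} As $\pi$ is an $\ell$-th power, the generic fibre is
\[
y^\ell=\prod_{i=1}^\ell\left(\phi(z)-\phi(\alpha_i)\right).
\]
The binomial coefficients $\binom qi$ with $0<i<q$ have valuation at least $e>\rho$. So for every $\alpha\in\breve R_1$,
\[
\nu^{-q}\left(\phi(\alpha+\nu w)-\phi(\alpha)\right)\equiv w^q-w\mod\varpi.
\]
Consider the semistable model of the line over $\breve R_1$ whose components have the coordinates $z$ and $w_i=(z-\alpha_i)/\nu$, and normalise it in our curve. At the node $(z-\alpha_i)w_i^{-1}=\nu$, the cover is \'etale locally given by an $\ell$-th root of $z-\alpha_i$. As $\nu$ is an $\ell$-th power, there is a single node above it. Away from the nodes we have a tame cyclic cover branched along disjoint sections, which is smooth.

The result is a stable curve. Its closed fibre $S_0$ consists of the smooth curve birational to $y^\ell=\prod_i(z-\overline\alpha_i)^q$, with a copy of $y^\ell=w^q-w$ attached above each $\overline\alpha_i$ by its point at infinity. We mark the points $w=0$ on the first four copies. These data do not depend on $n$ or $\epsilon$, since $\overline\alpha_1=0$. Then $\kappa_\epsilon$ is the cross-ratio of $\epsilon,\alpha_2,\alpha_3,\alpha_4$. This is a unit, and it is the image of $\epsilon$ under a fixed element of $\mathrm{PGL}_2(\breve R)$. So (b) holds.
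\end{proof}

\begin{remark}
In Theorems \ref{sharp_threshold} and \ref{sharp_loss}, the two models are local complete intersections in a common regular scheme, with local equations that agree modulo $\pi^N$. They are therefore $N$-close in the sense of \cite{Sch25}, and the bounds remain optimal under the hypotheses made there.
\end{remark}

\appendix
\section{Appendix: Cross-ratios on congruent stable curves}\label{appendix}

We keep the rings $\breve R\subseteq\breve R_1$ of Section \ref{section_optimality}, whose common residue field is $\overline k$. Let $\ell\ne p$ be a prime. Let $S_0$ be a stable curve over $\overline k$ with an action of $\mathbb{Z}/\ell$ that preserves each component and is non-trivial on it. Suppose that the quotient is a nodal curve of arithmetic genus zero, and mark four smooth fixed points of $S_0$.

By a \emph{lift} of $S_0$ we mean a stable curve $\cS$ over $\breve R_1$ with smooth generic fibre, together with an action of $\mathbb{Z}/\ell$ and an equivariant identification of its closed fibre with $S_0$. The marked points extend uniquely to fixed sections. Their images $z_1,\ldots,z_4$ in the generic fibre of the quotient have a cross-ratio
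\[
\kappa(\cS)=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)}.
\]

\begin{lemma}\label{cross_ratio}
Let $\cS$ be a lift with $\kappa(\cS)\in\breve R$. There is a set $\Lambda$ with at most $|\Aut(S_0)|$ elements and the following property. Let $\cS'$ be another lift, and suppose that the generic fibres of $\cS$ and $\cS'$ have regular models which are congruent modulo $\pi^m$ as $\breve R$-schemes. Then $v(\kappa(\cS')-\kappa(\cS))$ is at least $m$ or lies in $\Lambda$.
\end{lemma}
\begin{proof}
By \cite[\S1]{DM69}, the curve $S_0$ has a universal deformation ring $D$ over $\breve R$, on which the finite group $\Aut(S_0)$ acts. The deformations to which the action of $\mathbb{Z}/\ell$ extends are classified by a quotient $D'$ of $D$. As $\ell$ is invertible, the marked points extend to fixed sections over $D'$, and the quotient by $\mathbb{Z}/\ell$ is flat and commutes with base change. This quotient is a nodal curve of genus zero over $D'$ with four disjoint smooth sections. Its stabilisation \cite{Knu83} defines a morphism $\spec D'\to\overline M_{0,4}=\mathbb{P}^1$, which lands in $\mathbb{A}^1$ because $\kappa(\cS)$ is integral. Lift the resulting element of $D'$ to $\Phi\in D$. If $P,P':D\to\breve R_1$ classify $\cS$ and $\cS'$, then $P(\Phi)=\kappa(\cS)$ and $P'(\Phi)=\kappa(\cS')$. We put
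\[
\Lambda=\left\{v\big(P(\gamma\Phi)-\kappa(\cS)\big)\;:\;\gamma\in\Aut(S_0)\right\}.
\]

By Corollary \ref{minimal}, the minimal regular models of the two generic fibres are congruent modulo $\pi^m$. The stable models are obtained from them by contracting the smooth rational $(-2)$-curves to rational double points. So Lemma \ref{contraction} gives an isomorphism of $\breve R$-schemes $\cS_m\cong\cS'_m$.

On global functions this induces an $\breve R$-automorphism $\tau$ of $\breve R_1/\pi^m$. Thus $\cS'_m$ is isomorphic over $\breve R_1/\pi^m$ to the base change of $\cS_m$ along $\tau$. By universality, $P'\equiv\tau\circ P\circ\gamma\bmod\pi^m$ for some $\gamma\in\Aut(S_0)$. Since $\tau$ fixes $\kappa(\cS)$, we obtain
\[
\kappa(\cS')-\kappa(\cS)\equiv\tau\big(P(\gamma\Phi)-\kappa(\cS)\big)\mod\pi^m.
\]
The automorphism $\tau$ preserves the powers of the maximal ideal, and hence the valuation of every non-zero element of $\breve R_1/\pi^m$. The lemma follows.
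\end{proof}

\end{document}
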